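# Tabachnikov's discrete Schwartz inequality from $a^2+b^2\ge 2ab$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tabachnikov proved a discrete version of R. Schwartz's inequality for the Schwarzian derivative by analysing critical points on a moduli space of polygons. We prove the theorem, including its equality case, by adding up instances of $a^2+b^2\ge 2ab$. Two independent supplements remove the normalization from the associated Blaschke–Santaló inequality and prove the centro-affine chord inequality conjectured in the same paper.

## 1. The theorem and its background

Write $[\,\cdot\,,\cdot\,]$ for the determinant of two vectors in $\mathbb R^2$. A *polygon* will mean an origin-symmetric star-shaped $2n$-gon, not necessarily convex, with vertices $V_i$ ($i\in\mathbb Z$) listed in counterclockwise order about the origin. Thus

$$
V_{i+n}=-V_i,\qquad [V_i,V_{i+k}]>0\quad\text{for }0<k<n. \tag{1}
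$$

The polygon is *normalized* if $[V_i,V_{i+1}]=1$ for all $i$. The numbers $c_i=[V_{i-1},V_{i+1}]$ are $n$-periodic. With $\theta=\pi/n$, the normalized regular polygon is

$$
R_j=(\sin\theta)^{-1/2}(\cos j\theta,\ \sin j\theta).
$$

We take $n\ge3$. For $n=2$ every polygon is a parallelogram and the statements about polygons below are trivial.

**Theorem 1** (Tabachnikov [T, Theorem 1]). *Every normalized polygon satisfies*

$$
F_n:=\sum_{i=1}^n c_i\ \ge\ 2n\cos\frac{\pi}{n},
$$

*with equality if and only if it is an $SL(2,\mathbb R)$-image of $R$.*

The polar dual $V^*$ has vertices $V_i^*=(V_{i+1}-V_i)/[V_i,V_{i+1}]$ and may intersect itself. Let $A$ denote signed area. Theorem 1 has the following equivalent form.

**Theorem 2** ([T, Theorem 2]). *Every normalized polygon satisfies*

$$
A(V)\,A(V^*)\le 4n^2\sin^2\frac{\pi}{2n},
$$

*with the same equality case.*

### Previous work

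The smooth model for Theorem 1 is the bound $T\int_0^T k\le\pi^2$ for the potential of the Hill equation $\gamma''+k\gamma=0$ of a star-shaped curve with $\gamma(t+T)=-\gamma(t)$. It is due to Petty and Barry [PB] for $k>0$ and to Schwartz [S] in general. For *convex* polygons, the bound of Theorem 2 is known without normalization; see Meyer and Reisner [MR] and Böröczky and Makai [BM, Theorem A].

The only published proof of Theorem 1 that I know is the original one. It has four steps:

1. Normalized polygons modulo $SL(2,\mathbb R)$ form a smooth manifold.
2. Determinant formulas from the theory of frieze patterns describe this manifold in terms of the $c_i$.
3. The function $F_n$ is proper on it.
4. A local deformation identifies the critical points for $n\ge6$, while $n=4$ and $n=5$ are computed separately.

### What is new

Section 2 replaces all four steps by one displayed inequality and a summation. It needs no calculus, compactness or spectral theory, treats all $n\ge3$ at once, and invokes no outside result. The equality case is read off from a single term.

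The two ideas behind the proof are classical. Testing against a sine and then averaging over the starting point is the idea of the Berger–Green inequality for the conjugate radius [G]. Using a positive solution to split a quadratic form into squares is the substitution of Jacobi and Picone. After rescaling, the quadratic forms used below also occur in Izmestiev's discrete Wirtinger inequalities [I], where their signature is found by a deformation and an eigenvalue computation. The contribution here is to combine the two ideas into a direct proof of Theorem 1.

Sections 3 and 4 are supplements and are not needed for Theorems 1 and 2.

## 2. The proof

**Proof of Theorem 1.** Put $s_k=\sin k\theta$ and $c=2\cos\theta$. We have

$$
V_{j-1}+V_{j+1}=c_jV_j,\qquad s_{k-1}+s_{k+1}=c\,s_k. \tag{2}
$$

The first identity holds because its two sides have the same determinant with $V_{j-1}$ and with $V_j$.

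Fix $i$ and put $u_k=[V_i,V_{i+k}]$. Both $u_k$ and $s_k$ vanish at $k=0$ and $k=n$ and are positive in between. By (2), $c_{i+k}=(u_{k-1}+u_{k+1})/u_k$ for $0<k<n$. Regrouping terms and using $a^2+b^2\ge2ab$, we get

$$
\sum_{k=1}^{n-1}c_{i+k}\,s_k^2
=\sum_{k=1}^{n-2}\left(\frac{u_{k+1}}{u_k}\,s_k^2+\frac{u_k}{u_{k+1}}\,s_{k+1}^2\right)
\ \ge\ \sum_{k=1}^{n-2}2s_ks_{k+1}
=c\sum_{k=1}^{n-1}s_k^2. \tag{3}
$$

The last equality is the second identity of (2), multiplied by $s_k$ and summed over $k$.

Now sum (3) over $i=1,\dots,n$. Since $\sum_i c_{i+k}=F_n$ for every $k$, we may cancel $\sum_k s_k^2$ and obtain $F_n\ge nc$.

If $F_n=nc$, then for every $i$ equality holds in the term $k=1$ of the inequality in (3). This says $u_2/u_1=s_2/s_1$, that is, $c_{i+1}=c$. So $V$ and $R$ satisfy the same recurrence $X_{j+1}=cX_j-X_{j-1}$. The linear map taking $R_0,R_1$ to $V_0,V_1$ has determinant $1$, and by the recurrence it takes every $R_j$ to $V_j$. Conversely, every $SL(2,\mathbb R)$-image of $R$ has $c_i=\sin2\theta/\sin\theta=c$ for all $i$. $\square$

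**Proof of Theorem 2.** By central symmetry, $A(V)=\sum_{i=1}^n[V_i,V_{i+1}]=n$ and

$$
A(V^*)=\sum_{i=1}^n[V_i-V_{i-1},\,V_{i+1}-V_i]=\sum_{i=1}^n(2-c_i)=2n-F_n.
$$

Apply Theorem 1 and the identity $1-\cos\theta=2\sin^2(\theta/2)$. $\square$

## 3. Supplement: removing the normalization

The application to outer billiards in [T, §4] uses Theorem 2 for polygons that need not be normalized. The regrouping in (3) handles these too, still without convexity.

**Theorem A.** *Every polygon satisfying (1) obeys $A(V)A(V^*)\le4n^2\sin^2\frac{\pi}{2n}$. Equality holds if and only if the polygon is a linear image of $R$.*

**Proof.** Put $a_k=[V_k,V_{k+1}]$ and $h_k=c_k/(a_{k-1}a_k)$. Sums without limits run over one period of length $n$. The area product is invariant under dilation, so assume $A(V)=\sum a_k=\pi$. The same computations as in Section 2 give

$$
\frac{V_{k-1}}{a_{k-1}}+\frac{V_{k+1}}{a_k}=h_kV_k,
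\qquad
A(V^*)=\sum\left(\frac2{a_k}-h_k\right). \tag{4}
$$

For real sequences with $x_{k+n}=-x_k$, define

$$
Q(x)=\sum\left(h_kx_k^2-\frac{2x_kx_{k+1}}{a_k}\right).
$$

We claim that $Q\ge0$. The symmetric bilinear form associated with $Q$ is

$$
\sum x_k\left(h_ky_k-\frac{y_{k-1}}{a_{k-1}}-\frac{y_{k+1}}{a_k}\right).
$$

By (4), it vanishes when $y_k=\ell(V_k)$ for a linear functional $\ell$. Subtracting such a sequence from $x$ therefore leaves $Q(x)$ unchanged. Choosing $\ell(V_0)=x_0$, we may assume $x_0=x_n=0$. With $u_k=[V_0,V_k]$, equation (4) then gives

$$
Q(x)=\sum_{k=1}^{n-2}\frac1{a_k}\left(\frac{u_{k+1}}{u_k}x_k^2+\frac{u_k}{u_{k+1}}x_{k+1}^2-2x_kx_{k+1}\right)\ge0.
$$

Choose numbers $t_k$ with $t_{k+1}-t_k=a_k$, so that $t_{k+n}=t_k+\pi$. Adding the inequalities $Q\ge0$ for $x_k=\cos t_k$ and $x_k=\sin t_k$ gives $\sum h_k\ge\sum 2\cos(a_k)/a_k$. Hence

$$
A(V^*)\le2\sum\varphi(a_k),\qquad\text{where}\quad
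\varphi(a)=\frac{1-\cos a}{a}=\int_0^1\sin(ra)\,dr.
$$

The integral shows that $\varphi$ is strictly concave on $(0,\pi)$. Therefore

$$
A(V)A(V^*)\le2\pi n\,\varphi(\pi/n)=4n^2\sin^2\frac{\pi}{2n}.
$$

Equality forces all $a_k$ to be equal. In that case a dilate of $V$ is normalized, and Theorem 2 identifies the equality case. The converse also follows from Theorem 2 by dilation. $\square$

## 4. Supplement: the chord inequality for curves

Let $\gamma:\mathbb R\to\mathbb R^2$ be smooth, with $\gamma(t+\pi)=-\gamma(t)$ and $[\gamma,\gamma']=1$. Assume that it is star-shaped and goes once around the origin in time $2\pi$. Then

$$
D(s,t):=[\gamma(s),\gamma(t)]>0\qquad\text{for }0<t-s<\pi.
$$

Write $\langle f(x)\rangle=\frac1\pi\int_0^\pi f(x)\,dx$ and $I(\alpha)=\langle D(x,x+\alpha)\rangle$.

Tabachnikov showed, by computing the Hessian in Fourier modes, that central ellipses are local minima of $I(\alpha)$ [T, Theorem 4]. He conjectured that they are the only global minima [T, Conjecture 3]. We prove the conjecture, and with it the local minimality, without computing the Hessian.

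**Theorem B.** *For each $\alpha\in(0,\pi)$ we have $I(\alpha)\ge\sin\alpha$, with equality if and only if $\gamma$ is a central ellipse.*

The inequality can also be extracted from Kazdan's inequality [K], by concentrating its symmetric weight at $\alpha$ and $\pi-\alpha$. I have not seen this connection noted, and the proof below does not use it. The starting identity is the continuous frieze relation of [OT]. Averaging logarithms along the rows of a discrete frieze appears in [M].

**Proof.** The Plücker identity for the vectors $\gamma(s),\gamma'(s),\gamma(t),\gamma'(t)$ reads

$$
DD_{st}-D_sD_t=[\gamma(s),\gamma'(s)]\,[\gamma(t),\gamma'(t)]=1.
$$

Equivalently, $\partial_s\partial_t\log D=D^{-2}$.

Put $U(\alpha)=\langle\log D(x,x+\alpha)\rangle$. By periodicity, $U(t-s)=\langle\log D(x+s,x+t)\rangle$. Applying $\partial_s\partial_t$ and then Jensen's inequality gives

$$
-U''(\alpha)=\langle D(x,x+\alpha)^{-2}\rangle\ \ge\ e^{-2U(\alpha)}. \tag{5}
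$$

So $w(\alpha)=U(\alpha)-\log\sin\alpha$ satisfies

$$
w''\le\frac{1-e^{-2w}}{\sin^2\alpha}\le\frac{2w}{\sin^2\alpha}
\qquad\text{on }(0,\pi). \tag{6}
$$

As a function of $\alpha$, $D(x,x+\alpha)$ vanishes at $0$ and $\pi$, with derivatives $1$ and $-1$ there. Hence $D(x,x+\alpha)/\sin\alpha\to1$ uniformly in $x$ at both endpoints, and so $w\to0$ there. If $w$ were negative somewhere, it would have a negative interior minimum. At that point (6) would give $w''<0$, which is impossible. Thus $w\ge0$, and Jensen's inequality gives

$$
I(\alpha)\ge e^{U(\alpha)}\ge\sin\alpha.
$$

Suppose that $I(\alpha)=\sin\alpha$ for some $\alpha$, so that $w$ has a zero in $(0,\pi)$. At any such zero $\beta$ we also have $w'(\beta)=0$. Let $m$ be the maximum of $w$ on $J=[\beta-\delta,\beta+\delta]\subset(0,\pi)$. Taylor's formula and (6) give

$$
m\le\frac{\delta^2\,m}{\min_J\sin^2},
$$

so $m=0$ for small $\delta$. The zero set of $w$ is therefore open and closed in $(0,\pi)$, and $w\equiv0$.

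Now equality holds in (5) for every $\alpha$. So $D(x,x+\alpha)$ is independent of $x$ and equals $\sin\alpha$. By antiperiodicity, $D(s,t)=\sin(t-s)$ for all $s,t$. Taking determinants with $\gamma(0)$ and $\gamma(\pi/2)$ shows that

$$
\gamma(t)=\gamma(0)\cos t+\gamma(\pi/2)\sin t,
$$

which is a central ellipse. Conversely, a central ellipse parametrized as required has this form, and then $D(s,t)=\sin(t-s)$. $\square$
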